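\documentclass[11pt]{amsart}

\usepackage{parskip}
\usepackage{geometry, amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}

\title{Symplectic Seifert surfaces in $D^4$ with the same boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oba's theorem that infinitely many transverse knots each bound two symplectic surfaces in $(D^4,\omega_{st})$ with isomorphic complement groups and non-homeomorphic double branched covers.
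Our surfaces are Seifert surfaces, each made of an annulus and a band, pushed radially into the $4$-disk.
A formula for the band is given in the appendix.
\end{abstract}

\maketitle

\section{introduction}

The subject of this note is the non-uniqueness of symplectic surfaces in the standard $4$-disk $(D^4,\omega_{st})$ with a prescribed transverse boundary in $(S^3,\xi_{st})$.
Early examples appear in \cite{Gen, Au, BV}.
Oba \cite{Ob} showed that the fundamental group of the complement does not determine such a surface, even up to homeomorphism of $D^4$.
Hayden \cite{Ha} later found pairs of a different kind, which are topologically but not smoothly isotopic.

We reprove the main theorem of \cite{Ob}, in the following form:

\begin{theorem}\label{theorem}
There are properly embedded symplectic surfaces $S_1(n)$, $S_2(n)$ $(n\in\Z_{\geq 0})$ of genus one in $(D^4,\omega_{st})$ with these properties:
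\begin{enumerate}
\item For every $n$,
	\begin{enumerate}
	\item $\del S_1(n)$ and $\del S_2(n)$ are one and the same transverse knot $K(n)$ in $(S^3,\xi_{st})$,
	\item $\pi_1(D^4\setminus S_1(n))\cong\Z\cong\pi_1(D^4\setminus S_2(n))$, and
	\item there is no homeomorphism between the double covers $X_1(n)$, $X_2(n)$ of $D^4$ branched along the two surfaces, so the surfaces are not isotopic;
	\end{enumerate}
\item No two of the knots $K(n)$ are smoothly isotopic.
\end{enumerate}
\end{theorem}

Oba starts from two factorizations of a braid.
He makes the resulting surfaces symplectic by a theorem of Rudolph and a collar argument, obtains their groups from the Zariski--van Kampen theorem, and identifies the covers by Lefschetz fibrations and Kirby calculus.
We need none of these steps, because our surfaces are pushed-in Seifert surfaces.
Then (b) is automatic, the symplectic condition is the positivity of one explicit $2$-form, and (c) and (2) come down to a few linking numbers.

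As smooth surfaces, our examples are not new.
Lyon \cite{Ly} built two Seifert surfaces for a knot by adding a common band to two annuli.
Hayden, Kim, Miller, Park and Sundberg \cite{HKMPS} distinguished such a pair in $D^4$ by symmetrized Seifert forms, and this was extended to infinite families in \cite{Fe, AFMW}.
What we add is a direct symplectic realization of both surfaces with a common transverse boundary.
No result of these papers or of \cite{Ob} is used in the proof; the classical facts that we do use are stated in Section~\ref{section: seifert}.

\section{Seifert surfaces}\label{section: seifert}

\subsection{The standard contact sphere}\label{section: sphere}

For $(z,w)\in\C^2$ write $\theta_1=\arg z$ and $\theta_2=\arg w$, and put
$$\lambda=5\,(|z|^2d\theta_1+|w|^2d\theta_2).$$
Then $d\lambda=10\,\omega_{st}$ and $\xi_{st}=\ker(\lambda|_{S^3})$.
An oriented knot in $S^3$ is \emph{transverse} if $\lambda>0$ along it, and \emph{Legendrian} if $\lambda=0$ along it.
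On $S^3\setminus\{zw=0\}$ we use the local coordinates
$$s=3|z|^2-2|w|^2,\qquad u=2\theta_1+3\theta_2,\qquad v=\theta_1-\theta_2 .$$
Since $5|z|^2=2+s$ and $5|w|^2=3-s$ there, we have
\begin{equation}\label{eqn: form}
\lambda=du+s\,dv .
\end{equation}
The map
$$q=(s,u)\colon S^3\setminus\{zw=0\}\longrightarrow Y=(-2,3)\times\R/2\pi\Z$$
is a circle bundle, whose fibers are the trefoils $\phi\mapsto(e^{3i\phi}z,e^{-2i\phi}w)$.
As $s\to 3$, the fibers tend to the circle $C=S^3\cap\{w=0\}$, oriented by $\theta_1$ and traversed three times.

For a Legendrian knot $L$, let $\tb(L)$ be the linking number of $L$ with its push-off along a vector field transverse to $\xi_{st}$.
We recall two elementary facts (see \cite[Section 2]{Et} and \cite[Chapter 3]{Gei}).
Any knot can be $C^0$-approximated by a Legendrian knot, without changing a given closed subarc near which it is already Legendrian.
Adding a zigzag to a Legendrian knot, which can be done in an arbitrarily small ball, lowers $\tb$ by one.

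\subsection{Push-ins and their complements}

Let $F\subset S^3$ be a Seifert surface, that is, a compact connected oriented surface bounded by a knot.

\begin{definition}
Let $r\colon F\to(0,1]$ be a smooth function with $r^{-1}(1)=\del F$ and $dr\neq0$ along $\del F$.
The properly embedded surface
$$S=\{\sqrt{r(p)}\,p \mid p\in F\}\subset D^4$$
is called a \emph{push-in} of $F$.
\end{definition}

\begin{lemma}\label{lemma: symplectic}
Suppose that a smooth function $\rho\colon F\to(0,1]$ equals $1$ near $\del F$ and satisfies $d(\rho\lambda)>0$ on $F$.
Then $F$ has a symplectic push-in.
\end{lemma}

\begin{proof}
Take $h\colon F\to[0,\infty)$ vanishing exactly on $\del F$, with $dh\ne0$ there.
For small $\delta>0$, the function $r=\rho-\delta h$ defines a push-in and satisfies $d(r\lambda)>0$.
The map $p\mapsto\sqrt{r(p)}\,p$ pulls $\lambda$ back to $r\lambda$, and hence $10\,\omega_{st}$ back to $d(r\lambda)$.
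\end{proof}

The next lemma is well known.

\begin{lemma}\label{lemma: group}
Every push-in $S$ of $F$ satisfies $\pi_1(D^4\setminus S)\cong\Z$.
\end{lemma}

\begin{proof}
The set $\{tp\mid p\in F,\ \sqrt{r(p)}<t\le1\}$ is a connected, two-sided, properly embedded hypersurface in $D^4\setminus S$.
Its complement in $D^4\setminus S$ is star-shaped about the origin.
By van Kampen's theorem, $\pi_1(D^4\setminus S)$ is freely generated by a loop crossing the hypersurface once.
\end{proof}

\subsection{Double branched covers and Seifert forms}\label{section: cover}

For $\eta\in H_1(F;\Z)$, let $\eta^{+}$ and $\eta^-$ be its push-offs to the two sides of $F$.
The \emph{symmetrized Seifert form} is
$$Q_F(\eta,\zeta)=\lk(\eta^+,\zeta)+\lk(\eta^-,\zeta).$$
Its two summands differ by $\pm\,\eta\cdot\zeta$, the intersection number on $F$.
The integer $|\det Q_F|$ is the \emph{determinant} of the knot $\del F$, an isotopy invariant.
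Finally, the intersection form of the double cover of $D^4$ branched along a push-in of $F$ is isomorphic to $Q_F$ \cite[Theorem 3]{GL}.

\section{Proof of Theorem \ref{theorem}}

\subsection{The surfaces}

Consider in the cylinder $Y$ the segment $\gamma_1=[-1,1]\times\{0\}$ and the region
$$R=\bigl([\tfrac12,\tfrac34]\times[-2,0]\bigr)\ \cup\ \bigl([\tfrac12,2]\times[-2,-1]\bigr)\ \cup\ \{s\geq2\}$$
(see Figure~\ref{fig: arcs}).
The polygon $\del R$ goes once around $Y$, and one of its edges lies on $\gamma_1$.
Let $\gamma_2$ be the arc obtained from $\gamma_1$ by replacing this edge with the rest of $\del R$ and slightly rounding the corners.
The annuli $A_j=q^{-1}(\gamma_j)$ $(j=1,2)$ coincide near their common boundary.
We orient both by $ds\wedge dv$ there.
The boundary circle over $(\pm1,0)$ is then oriented by $\pm\del/\del v$, so $\lambda>0$ along $\del A_j$ by (\ref{eqn: form}).

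\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.15,yscale=0.58]
\foreach \X in {0,6}{
 \begin{scope}[shift={(\X,0)}]
  \fill[gray!25] (2,-3.14) rectangle (3,3.14);
  \fill[gray!25] (0.5,-2) rectangle (2.1,-1);
  \fill[gray!25] (0.5,-2) rectangle (0.75,0);
  \draw[gray] (-2,-3.14) rectangle (3,3.14);
  \draw[dashed,rounded corners=4pt] (1,0)--(1.4,0)--(1.4,0.8)--(-1.4,0.8)--(-1.4,0)--(-1,0);
  \node at (2.5,0) {$R$};
  \node[below] at (-2,-3.14) {\small $-2$};
  \node[below] at (0.5,-3.14) {\small $s$};
  \node[below] at (3,-3.14) {\small $3$};
 \end{scope}}
\node[left] at (-2,0) {\small $u$};
\draw[very thick] (-1,0)--(1,0);
\node[below] at (-0.4,0) {$\gamma_1$};
\begin{scope}[shift={(6,0)}]
 \draw[very thick,rounded corners=2pt] (-1,0)--(0.5,0)--(0.5,-2)--(2,-2)--(2,-3.14);
 \draw[very thick,rounded corners=2pt] (2,3.14)--(2,-1)--(0.75,-1)--(0.75,0)--(1,0);
 \node[below] at (-0.4,0) {$\gamma_2$};
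\end{scope}
\end{tikzpicture}
\caption{Arcs $\gamma_1$ and $\gamma_2$ in $Y$ (top and bottom are identified): The dashed line indicates the route of the band.}
\label{fig: arcs}
\end{figure}

The band will lie in the coordinate box $U=\{|s|<\frac32,\ |u|<1,\ |v|<1\}$.
This box meets $A_1\cup A_2\cup q^{-1}(R)$ only within its subset $P=\{|s|\le1,\ u\le0\}$, and $U\setminus P$ is connected.
By Section~\ref{section: sphere}, the segment $\{|s|\le\frac54,\ u=v=0\}$ can therefore be closed up, by an arc in $U\setminus P$, to a Legendrian knot.
After adding zigzags to this arc, we may assume that the knot has $\tb=-m_0$ with $m_0\geq7$.
Given $n\ge0$, add $n$ further zigzags to get a Legendrian knot $L$ with
$$\tb(L)=-m,\qquad m=m_0+n\geq 7.$$
Let $a$ be the closure of $L\setminus P$, an arc joining the two components of $\del A_j$.
The short computation in Appendix~\ref{section: band} thickens $a$ to a band $B\subset U$ such that:
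\begin{itemize}
\item $B$ meets $P$ only in its two ends, where it continues both $A_1$ and $A_2$ as a smooth oriented surface;
\item $d\lambda>0$ on $B$, and $\lambda>0$ along $\del(A_j\cup B)$.
\end{itemize}
Thus $F_1=A_1\cup B$ and $F_2=A_2\cup B$ are Seifert surfaces of genus one for a single transverse knot $K(n)$.

To make them symplectic, parametrize $\gamma_j$ regularly as $(s(t),u(t))$, $t\in[-1,1]$, so that $s(t)\geq t$, with equality for $t\le\frac18$ and for $t$ near $1$.
This is possible for $\gamma_2$ because its detour lies in $\{s>\frac14\}$: we run through the whole detour before the time $t=\frac14$ and then slow down.
Define $\rho\colon F_j\to(0,1]$ to be $t/s(t)$ on the part of $A_j$ where $t>0$, and $1$ elsewhere.
On $A_j$, both $\rho$ and $u$ depend only on $t$, so
$$d(\rho\lambda)=d(\rho\,du+t\,dv)=dt\wedge dv>0 .$$
On $B$ we have $d(\rho\lambda)=d\lambda>0$.
By Lemma~\ref{lemma: symplectic}, $F_j$ has a symplectic push-in $S_j(n)$.
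Its boundary is $K(n)$, which gives (a), and Lemma~\ref{lemma: group} gives (b).

\subsection{The covers and the knots}

Write $Q_j=Q_{F_j}$.
Let $c_j$ be a fiber of $q$ in $A_j$.
Put $e_1=L$, and let $e_2$ be the union of $a$ with a lift of $\gamma_2$ to $A_2$ joining the ends of $a$.
Then $c_j\cdot e_j=\pm1$, and $\{c_j,e_j\}$ is a basis of $H_1(F_j;\Z)$.

We may take $c_j$ to lie over the midpoint of an edge of $R$, so that one of its push-offs is the fiber over an interior point of $R$.
Moving that point through $R$ towards $s=3$ shows that this push-off is homologous to $3C$ in $S^3\setminus F_j$.
Hence, by Section~\ref{section: cover}, every $\zeta\in H_1(F_j;\Z)$ satisfies
\begin{equation}\label{eqn: linking}
Q_j(c_j,\zeta)=6\lk(C,\zeta)\pm c_j\cdot\zeta,
\qquad\text{where}\quad \lk(C,\zeta)=\frac1{2\pi}\int_\zeta d\theta_2 .
\end{equation}
We have $\lk(C,c_j)=-2$, and $\lk(C,e_1)=0$ because $e_1\subset U$.
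Along $e_2$ the angle $u=2\theta_1+3\theta_2$ makes exactly one turn, so $\lk(C,e_2)$ is odd.
Moreover, $d\lambda=ds\wedge dv$ is nowhere zero on $F_1$, so $\del/\del u$ is transverse to $F_1$ as well as to $\xi_{st}$, and $Q_1(e_1,e_1)=2\tb(L)$.
With a suitable orientation of $e_1$, we conclude that
\begin{equation}\label{eqn: forms}
Q_1=\begin{bmatrix}-12&-1\\-1&-2m\end{bmatrix},\qquad
Q_2(c_2,c_2)=-12,\qquad Q_2(c_2,e_2)\equiv\pm5\pmod{12}.
\end{equation}

A homeomorphism $X_2(n)\to X_1(n)$ would yield an isomorphism $H_1(F_2;\Z)\to H_1(F_1;\Z)$ carrying $Q_2$ to $\pm Q_1$.
The image $\zeta=xc_1+ye_1$ of $c_2$ would satisfy
$$\pm144=-12\,Q_1(\zeta,\zeta)=(12x+y)^2+(24m-1)y^2 .$$
As $24m-1>144$, this forces $\zeta=\pm c_1$.
The image of $e_2$ completes $\zeta$ to a basis, so it lies in $\pm e_1+\Z c_1$.
Then $Q_2(c_2,e_2)\equiv\pm1\pmod{12}$, contrary to (\ref{eqn: forms}).
This proves (c).

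Lastly, $K(n)$ has determinant $\det Q_1=24(m_0+n)-1$.
These numbers are distinct, so (2) holds and the theorem is proved. \qed

\begin{remark}
The parts in which $A_1$ and $A_2$ differ form the unknotted torus $q^{-1}(\del R)$, and the band stays on one side of it.
This is Lyon's configuration \cite{Ly}, with the trefoil annuli used in \cite{HKMPS}.
Twisting the band many times, completing the square and comparing residues is the method of Feh\'er \cite{Fe}, who computes both Seifert matrices for general torus knots.
Formula (\ref{eqn: linking}) lets us do without $Q_2(e_2,e_2)$.
\end{remark}

\appendix
\section{From a Legendrian arc to a band}\label{section: band}

Here we construct the band $B$.
It is a version of the usual ribbon of a Legendrian graph \cite{Gi}, written out so that the proof is self-contained.

In the coordinates of $U$, parametrize the Legendrian arc regularly as $a(x)=(s(x),u(x),v(x))$, $x\in[0,1]$, with $a(x)=(1+x,0,0)$ near $x=0$ and $a(x)=(x-2,0,0)$ near $x=1$.
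Since $u'+sv'=0$, the vector $(s',v')$ never vanishes.
Choose a smooth function $g>0$ on $[0,1]$ equal to $1/|s|$ near both ends, and a smooth non-increasing function $b$ equal to $1$ near $0$ and to $-1$ near $1$.
Set
$$N=(-gv',\ b-gss',\ gs'),\qquad \beta(x,y)=a(x)+yN(x),$$
and write $\kappa=g\cdot\bigl((s')^2+(v')^2\bigr)>0$.
By (\ref{eqn: form}),
\begin{align*}
d\lambda(\beta_x,\beta_y)&=\kappa+O(y),\\
\lambda(\beta_x)&=u'+y\,(b-gss')'+(s-ygv')\bigl(v'+y\,(gs')'\bigr)=(b'-\kappa)\,y+O(y^2).
\end{align*}
For small $\epsilon>0$, it follows that $B=\beta([0,1]\times[-\epsilon,\epsilon])$, oriented by $dx\wedge dy$, is an embedded band in $U$ on which $d\lambda>0$.
Its side $y=\mp\epsilon$ is oriented by $\pm\beta_x$.
As $b'-\kappa<0$, we have $\lambda>0$ along both sides.

Near $x=0$ and $x=1$ we have $\beta(x,y)=(s,0,y/|s|)$ with $|s|\geq1$.
So there $B$ continues $A_j$ in the plane $\{u=0\}$, with the orientation $ds\wedge dv$.
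The rest of $a$ is at positive distance from $P$, so for small $\epsilon$ only the two ends of $B$ meet $P$.
Finally, we enlarge $B$ slightly within the plane $\{u=0\}$ to round the four corners of $\del(A_j\cup B)$.
This keeps $\lambda>0$ along the boundary, because at each corner $\lambda$ is positive on both one-sided tangent vectors, and hence on their convex combinations.

\end{document}
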